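\documentclass[10pt,english]{article}
\usepackage{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{\textbf{Casimir force on bodies in electrolytes:\\
Why the universal attraction is absent}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Which stress tensor gives the Casimir force on a body immersed in a liquid is an
old question. The standard answer \cite{DLP} amounts to using Minkowski's tensor.
Welsch and Raabe \cite{WR} objected to it. They started from the Lorentz force on
the charges and currents of a linear medium, and obtained a different formula for
a plate in a filled cavity. It was then pointed out \cite{Pit} that the pressure
of the liquid must be added to the Lorentz force, and that the sum is again
Minkowski's force. The standard answer has since been carried over to conducting
liquids, where it predicts an unscreened thermal attraction that depends neither
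on the dielectric bodies nor on the amount of salt \cite{MN,Sch}. This
``universal'' force has been invoked to explain an optical-tweezers measurement
\cite{Pires} and the binding of filaments in cells \cite{Spreng}, and it remains
the conclusion of scattering theory \cite{Ina}. Debye--H\"uckel and other Gaussian
calculations give a screened force only \cite{MR,BB}, but they are said to overlook
transverse modes \cite{Ina}. Both sides treat the ions as a linear medium. Debye
screening has been proved without this approximation in the bulk \cite{Bry} and
for a ball of plasma \cite{FK}. We know of no corresponding result for the force
between immersed dielectric bodies.

Here we decide the matter in a microscopic model, without linearizing the ionic
response and without choosing a stress tensor. We prove that at weak but finite
coupling the zero-frequency force is exponentially small, for uncharged bodies of
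any shape and any permittivity. The result concerns the \emph{total} force, the
pressure of the ions included. In such a medium Minkowski's formula is therefore
wrong by its entire leading term, and the reply made to Ref.~\cite{WR} does not
rescue it. We also derive the force in the weak-coupling limit, with an error
bound, and identify the factor by which the linear theory goes astray.

Space is taken to be a cubic lattice. Its spacing $a$ is the unit of length, and
distances are measured in the maximum norm. The system fills a finite box
$\Lambda$, outside which the potential vanishes. Solvent and bodies are nonmagnetic
and consist of harmonic oscillators on the bonds, with arbitrary dispersion and
absorption. The static permittivity of the solvent is $\varepsilon\ge1$. A body is
a finite set of sites from which the ions are excluded, with arbitrary static
permittivities $\varepsilon_b\ge1$ on the bonds that touch it. The set $\Omega$ of
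the remaining sites carries classical ions of charge $\pm e_0$, each species with
activity $z$. We allow either any number of ions per site, or at most one. In the
second case we assume $z\le1/4$.

For fixed ion positions, field and oscillators form a harmonic system with static
sources. Its free energy is that without sources plus the electrostatic energy.
The full free energy thus consists of the nonzero Matsubara terms of the salt-free
Lifshitz theory, which we leave as they stand, and of $-k_BT\ln Z$, where
\begin{equation}\label{Z}
Z=(\det L)^{-1/2}\sum_{q}\,\prod_{x\in\Omega}w(q_x)\,
e^{-g\,q\cdot L^{-1}q/2},\qquad
g=\frac{e_0^2}{\varepsilon_0\varepsilon a k_BT}.
\end{equation}
The matrix $L$ is defined by
$\phi\cdot L\phi=\sum_b(\varepsilon_b/\varepsilon)(\nabla_b\phi)^2$, with $\phi=0$
outside $\Lambda$. Its determinant comes from integrating out the static
polarization of solvent and bodies, transverse part included. The integer $q_x$ is
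the net charge at $x$, and $w$ is its grand-canonical weight. We normalize
$\sum_qw(q)=1$. This removes the ideal osmotic pressure, which exerts no net force.
A Gaussian Fourier transformation gives
\begin{equation}\label{SG}
Z=(2\pi g)^{-|\Lambda|/2}\int d\phi\,
\exp\Big[-\frac{\phi\cdot L\phi}{2g}-\sum_{x\in\Omega}V(\phi_x)\Big],
\end{equation}
where $e^{-V(\phi)}=\sum_qw(q)e^{iq\phi}$ equals $e^{2z(\cos\phi-1)}$ in the first
case and $(1+2z\cos\phi)/(1+2z)$ in the second. Averages with the positive weight
in Eq.~\eqref{SG} are denoted by $\langle\cdot\rangle$. Put $\nu=V''(0)$. In both
cases $V$ is even and $2\pi$-periodic, and
\begin{equation}\label{V}
\nu(1-\cos\phi)\le V(\phi)\le\tfrac32\nu\phi^2,\qquad
V''(\phi)\ge\tfrac13\nu\quad\text{for }|\phi|\le\tfrac{\pi}{3}.
\end{equation}
The inverse Debye length is $\kappa=\sqrt{g\nu}$, and we write
$\ell=\ln[1/(g\kappa)]$.

Let $\Sigma$ be a finite connected set of sites, typically a closed surface. Its
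inside is the union of the finite components of its complement, and its outside is
the infinite component. We call the sites within distance $D$ of $\Sigma$, together
with the bonds that touch them, the \emph{shell}. The shell is assumed to lie in
the liquid. Let $Z(A,B)$ be the partition function with an arrangement $A$ of bodies
inside and an arrangement $B$ outside, where $B$ includes the choice of the box.

\medskip\noindent\textbf{Theorem.} \emph{There are absolute constants
$c_0,c,C>0$ with the following property. Suppose that}
\begin{equation}\label{hyp}
\kappa\le1,\quad g\le c_0,\quad g\ell\le c_0,\quad
D\ge\varepsilon,\quad \kappa D\ge C(\ell+\ln|\Sigma|).
\end{equation}
\emph{Then, for any two inner arrangements $A,A'$ and any two outer arrangements
$B,B'$,}
\begin{equation}\label{main}
\left|\ln\frac{Z(A,B)\,Z(A',B')}{Z(A',B)\,Z(A,B')}\right|\le e^{-c\kappa D}.
\end{equation}

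\medskip
The first three conditions hold at any fixed $z$ once $g$ is small enough. The
geometry enters only through $D$ and the logarithm of the area $|\Sigma|$, and the
permittivities of the bodies do not enter at all.

The proof takes two independent copies of the system and exchanges their interiors
along a surface on which they agree. This idea comes from disagreement percolation
and cluster swapping \cite{swap}. Our task is to show that such a surface exists
with high probability, whatever the bodies, although $V$ is not convex and has
infinitely many minima. Below, $C_1,C_2,\dots$ are absolute constants. We take $c_0$
small, which makes $\ell\ge\ln(1/c_0)$ large, and then take $C$ large. Note that
$1/g$ and $1/\kappa$ are at most $e^\ell$.

\medskip\noindent\emph{(i) Gaussian bound.} For every $\Omega$ and every real $h$,
\begin{equation}\label{GD}
\langle e^{h\cdot\phi}\rangle\le e^{g\,h\cdot L^{-1}h/2}.
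\end{equation}
This inequality is known \cite{FP}. To verify it, shift $\phi$ by $gL^{-1}h$. The
result is the right-hand side times a ratio of two sums. The denominator is the sum
in Eq.~\eqref{Z}, and the numerator is the same sum with phase factors inserted.

By Thomson's principle, $h\cdot L^{-1}h\le\sum_b(\varepsilon/\varepsilon_b)\theta_b^2$
for any flow $\theta$ with divergence $h$ in $\Lambda$. We use two flows. For a site
$x$ within $D/2$ of $\Sigma$, take the gradient of the Green function of
$\mathbb Z^3$, which is $O((1+r)^{-2})$ at distance $r$ from $x$. The bonds with
$r<D/2$ contribute $O(1)$ and the others $O(\varepsilon/D)$. Hence
\begin{equation}\label{var}
\langle\phi_x^2\rangle\le C_1g .
\end{equation}
Next, any two sites $x,y$ of a cube of liquid are joined by a unit flow within the
cube with $\sum_b\theta_b^2\le C_2$. To construct it, run from $x$ to a uniformly
chosen site of the cube and from there to $y$, along lattice paths that follow
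straight segments, and average. Each leg uses a bond at distance $r$ from its fixed
end with probability $O((1+r)^{-2})$, and the squares of these probabilities are
summable.

\medskip\noindent\emph{(ii) The field rarely leaves a minimum.} Put
\[
R=\lceil32\ell/\kappa\rceil,\qquad p=e^{-\kappa R/4},
\]
so that $R\le e^{2\ell}$ and $e^{-9\ell}\le p\le e^{-8\ell}$. Tile the lattice with
cubic \emph{cells} of side $R$. The \emph{block} of a cell is its union with the 26
surrounding cells. We consider only blocks within $D/2$ of $\Sigma$. The field is
\emph{calm} on a block if there is an integer $n$ with $|\phi_x-2\pi n|\le\pi/3$
throughout the block. If it is not calm, then either
\begin{itemize}
\item[(a)] $\phi_x-\phi_y>\pi/6$ for two sites of the block, or
\item[(b)] $\phi_x$ is at least $\pi/6$ away from $2\pi\mathbb Z$ at every site of
the block.
\end{itemize}
We claim that each of these events occurs in all of $j$ given disjoint blocks with
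probability at most $p^j$.

For (a), choose a pair of sites in each block and let $h\cdot\phi$ be a multiple of
the sum of the $j$ differences. The flows lie in disjoint cubes, so their energies
add. Equation~\eqref{GD}, Markov's inequality and a sum over the pairs give the bound
\[
\big[(3R)^6e^{-\pi^2/(72C_2g)}\big]^j\le p^j ,
\]
where we used $1/g\ge\ell/c_0$.

For (b), let $S$ be the union of the blocks and let $\langle\cdot\rangle_S$ be the
average with $V$ omitted on $S$. Equation~\eqref{var} holds for this average too.
By Jensen's inequality and Eq.~\eqref{V},
\[
\big\langle e^{\sum_SV}\big\rangle=\big\langle e^{-\sum_SV}\big\rangle_S^{-1}
\le e^{3C_1g\nu|S|/2}\le e^{\nu|S|/16}.
\]
If (b) occurs in every block, then $\sum_SV\ge\nu|S|/8$. The probability is thus at
most $e^{-\nu|S|/16}$. This is at most $p^j$, because $|S|=27R^3j$ and
$\nu R^3=\kappa^2R^3/g\ge\kappa R$.

\medskip\noindent\emph{(iii) Disagreement rarely crosses a block.} Let $\phi$ and
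$\phi'$ be independent fields for the systems $(A,B)$ and $(A',B')$. For an integer
$k$ put
\[
s=\tfrac12(\phi+\phi'),\qquad t=\tfrac12(\phi-\phi')-\pi k .
\]
A bond of the shell has the weight $\exp\{-[(\nabla s)^2+(\nabla t)^2]/g\}$. Attach
to each such bond $xy$ an independent number $\omega_{xy}$, uniform on $[0,1]$. Call
the bond \emph{$k$-open} if $\omega_{xy}>e^{-4t_xt_y/g}$, and closed otherwise. An
open bond joins sites at which $t$ has the same sign. After integration over
$\omega_{xy}$, the $t$-dependent weight of a closed bond is
\begin{equation}\label{closed}
e^{-(|t_x|+|t_y|)^2/g}.
\end{equation}
Consequently, reversing the sign of $t$ on a union of open clusters leaves the
weights of all shell bonds unchanged. The reversal is the substitution
\begin{equation}\label{swap}
(\phi,\phi')\longrightarrow(\phi'+2\pi k,\ \phi-2\pi k),
\end{equation}
so it also preserves $V(\phi)+V(\phi')$.

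Suppose that both fields are calm on the block of a cell, with integers $n$ and
$n'$. We call $k=n-n'$ the \emph{level} of the cell. The cell is \emph{crossed} if a
$k$-open path joins it to the surface of its block. Condition on both fields off the
interior of the block, and on the numbers $\omega$ of all bonds that do not touch
the interior. We claim that the conditional probability that both fields are calm
and the cell is crossed is at most $p$.

The surface values determine $n$ and $n'$, and by periodicity we may take
$n=n'=k=0$. Condition further on calmness, which can only increase the probability,
and on $s$. Then $t_x$ ranges over $|t_x|\le T_x=\pi/3-|s_x|$. Its site energy
$U_x(t)=V(s_x+t)+V(s_x-t)$ is even, and $U_x''\ge2\nu/3$. It suffices to treat paths
that end at a surface site with $t>0$, the other sign being analogous. Let $K$
consist of the surface sites with $t<0$ and of all sites joined to them by open
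bonds touching the interior. Condition also on $K$ and on the values of $t$ there,
and write $\mathbb E$ for the resulting average.

The remaining system has nonnegative boundary values. Its bonds to $K$ carry the
weights \eqref{closed}, which are even in $t_x$. Any open cluster that does not reach
the surface can therefore be reversed. For every odd function $\chi$ this gives
\begin{equation}\label{odd}
\mathbb E\,\chi(t_x)=\mathbb E\big[\chi(|t_x|);\ x\text{ is joined to the surface}\big].
\end{equation}
Put $f_x=\mathbb E\,t_x\ge0$ off $K$ and $f_x=0$ on $K$. By Eq.~\eqref{odd}, the
density of $t_x$ is at least as large at $T_x$ as at $-T_x$. Integration by parts in
$t_x$, at an interior site $x\notin K$, then yields
\[
\mathbb E\Big[\frac2g\sum_{y\notin K}(t_x-t_y)
+\frac2g\sum_{y\in K}\big(t_x+|t_y|\operatorname{sgn}t_x\big)+U_x'(t_x)\Big]\le0 ,
\]
where the sums run over the neighbors of $x$. Equation~\eqref{odd} also gives
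$\mathbb E\operatorname{sgn}t_x\ge0$ and $\mathbb E\,U_x'(t_x)\ge\frac23\nu f_x$. Hence
\[
\Delta f\ge\tfrac13\kappa^2f
\]
at these sites, $\Delta$ being the lattice Laplacian.

Measure $x$ from the center of the block and put $\rho=(3R-1)/2$. The function
\[
\bar f_x=\frac\pi3\sum_{i=1}^3\frac{\cosh(\kappa x_i/2)}{\cosh(\kappa\rho/2)}
\]
satisfies $\Delta\bar f\le\frac13\kappa^2\bar f$, since $\kappa\le1$, and it dominates
$f$ on the surface and on $K$. By the maximum principle $f\le\bar f$. In particular,
$f\le C_3e^{-\kappa R/2}$ on the cell and on the sites adjacent to it.

If a site $x$ of the cell is joined to the surface, then some bond $xy$ is open and
$y$ is joined to the surface without using it. Given $t$, the bonds are independent,
and $xy$ is open with probability at most $4|t_x||t_y|/g\le4\pi|t_y|/(3g)$. By
Eq.~\eqref{odd}, $x$ is joined to the surface with probability at most
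$(4\pi/3g)\sum_yf_y$. Summing over the cell and over both signs, we obtain
\[
C_4\,g^{-1}R^3e^{-\kappa R/2}\le C_4\,e^{7\ell}p^2\le p ,
\]
as claimed. By successive conditioning, $j$ given cells with disjoint blocks are all
crossed with probability at most $p^j$.

\medskip\noindent\emph{(iv) One level prevails along $\Sigma$.} Call a cell
\emph{good} if both fields are calm on its block and it is not crossed. Otherwise
call it \emph{bad}. There are five ways of being bad, namely (a) or (b) for either
field, and crossing. Adjacent good cells have the same level, because their blocks
overlap. Sets of cells are called connected if they are connected through faces, and
$*$-connected if edges and corners are allowed as well.

Put $m=\lfloor D/(8R)\rfloor\ge D/(16R)$. For each cell $u$ that meets $\Sigma$, let
$Q_u$ be the cube of $(4m+1)^3$ cells centered at $u$. Its blocks lie within $D/2$
of $\Sigma$. Let $\mathcal B$ be the event that some $Q_u$ contains a $*$-connected
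set of bad cells of diameter at least $m$, in units of cells. Such a set contains a
self-avoiding $*$-path of $m$ cells. At least $m/27$ of these have the same
coordinates modulo 3, and hence disjoint blocks. At least $m/135$ of the latter are
bad in the same way. Steps (ii) and (iii) therefore give
\begin{equation}\label{eta}
\mathbb P(\mathcal B)\le|\Sigma|\,(4m+1)^3\,26^m\cdot5\cdot2^m\,p^{m/135}
\le|\Sigma|\,e^{-\kappa D/16000}=:\eta ,
\end{equation}
because $\kappa R\ge32\ell$ is large.

Suppose that $\mathcal B$ does not occur, and fix $Q=Q_u$. We use two standard facts.
First, in a planar square of cells either the good cells connect two opposite sides,
or the bad cells $*$-connect the other two. Second, if a set $Y\subset Q$ and
$Q\setminus Y$ are both connected, then the cells of $Q\setminus Y$ adjacent to $Y$
form a $*$-connected set \cite{top}. By the first fact, every planar section of $Q$
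is traversed by a path of good cells. Choose one such path $\gamma$, and let $k$ be
its level. We show that
\begin{equation}\label{level}
\text{every connected $\Gamma\subset Q$ of diameter $\ge m$ contains a good cell
of level $k$.}
\end{equation}
Let $H$ be the set of good cells of level $k$ in $Q$, and suppose that $\Gamma$ avoids
$H$. Let $X$ be the component of $Q\setminus H$ that contains $\Gamma$, and $Y$ the
component of $Q\setminus X$ that contains $\gamma$. Both $Y$ and $Q\setminus Y$ are
connected. A cell of $Q\setminus Y$ adjacent to $Y$ lies in $X$ and has a neighbor in
$H$, so it is bad. By the second fact these cells form a $*$-connected set, which must
fit into a box of diameter less than $m$. The rest of $Q$ is connected and contains
none of them, so it lies entirely in $Y$ or entirely in $Q\setminus Y$. But it meets
both $\gamma\subset Y$ and $\Gamma\subset Q\setminus Y$. This contradiction proves
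\eqref{level}.

For adjacent cells $u$ and $u'$, the cubes $Q_u$ and $Q_{u'}$ share a planar section,
and hence a good path across it. By \eqref{level} they have the same $k$. Since
$\Sigma$ is connected, a single $k$ serves for all $u$.

\medskip\noindent\emph{(v) Exchange of the interiors.} Let $I$ and $O$ be the sets of
sites beyond the shell on the inside and on the outside. Fix one cube $Q_u$, and call
a path of sites in it \emph{long} if its diameter is at least $2mR$. Let $G_k$ be the
event that
\begin{itemize}
\item no $k$-open path joins $I$ to $O$, and
\item $|t|<\pi/2$ holds all along some long path, and at one site or more of every
long path,
\end{itemize}
where $t$ is formed with the integer $k$. At a given site, $|t|<\pi/2$ holds for at
most one $k$. The events $G_k$ are therefore disjoint.

If $\mathcal B$ does not occur, then $G_k$ occurs for the $k$ of step (iv). Indeed, a
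path from $I$ to $O$ meets $\Sigma$ in some cell $v$ and then leaves $Q_v$. By
\eqref{level} it visits a good cell of level $k$, and afterwards leaves the block of
that cell. As the cell is not crossed, the path is not $k$-open. The second condition
follows from the path $\gamma$ and from \eqref{level}, because $|t|\le\pi/3$ on good
cells of level $k$. Thus $\sum_k\mathbb P(G_k)\ge1-\eta$.

On $G_k$, apply the substitution \eqref{swap} on $I$ and on all sites joined to $I$
by $k$-open bonds. This map does not affect $O$. It is an involution that preserves
Lebesgue measure, the states of the bonds and $|t|$, and so it preserves $G_k$. It
leaves the weights in the shell unchanged. The weights in $I$ are invariant under a
common shift of a field by $2\pi k$, so there the map exchanges $A$ and $A'$. Hence
\begin{equation}\label{exch}
Z(A,B)\,Z(A',B')\,\mathbb P(G_k)=Z(A',B)\,Z(A,B')\,\widetilde{\mathbb P}(G_k),
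\end{equation}
where $\widetilde{\mathbb P}$ refers to the pair of systems $(A',B)$ and $(A,B')$. All
our estimates apply to $\widetilde{\mathbb P}$ as well. Summing Eq.~\eqref{exch} over
$k$ shows that the ratio in Eq.~\eqref{main} lies between $1-\eta$ and $(1-\eta)^{-1}$.
For $C$ large, Eqs.~\eqref{hyp} and \eqref{eta} now give Eq.~\eqref{main} with
$c=1/32000$. This completes the proof.

\medskip
To pass to forces, take for $\Sigma$ the surface of a large cube around the bodies,
leave $A'$ empty, and let $B$ and $B'$ be two empty boxes. The theorem shows that the
free energy of immersion,
\[
W(A)=-k_BT\lim_{\Lambda\to\mathbb Z^3}\ln\frac{Z(A,\Lambda)}{Z(\emptyset,\Lambda)},
\]
exists and does not depend on how the boxes exhaust the lattice. It is therefore
invariant under translations. If two groups of bodies $A$ and $B$ are separated by a
shell that satisfies Eq.~\eqref{hyp}, a second application of the theorem gives
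\begin{equation}\label{int}
\big|W(A\cup B)-W(A)-W(B)\big|\le k_BT\,e^{-c\kappa D}.
\end{equation}
No power law survives at large separation.

The theorem also determines $W$ at fixed separation when the coupling tends to zero.
Allow any number of ions per site, and let $g\to0$ with $\kappa\le1$ and the bodies
fixed. Then
\begin{equation}\label{DH}
\frac{W}{k_BT}=\frac12\lim_{\Lambda\to\mathbb Z^3}
\ln\frac{\det(L+\kappa^21_\Omega)}{\det(-\Delta+\kappa^2)}
+O\big(g\ln^3(1/g)\big),
\end{equation}
where $1_\Omega$ is the indicator of the liquid. To see this, note that
$0\le\nu\phi^2/2-V\le\nu\phi^4/24$. Since $(L^{-1})_{xx}\le C_5\varepsilon$ at all
sites, Eq.~\eqref{GD} gives $\langle\phi_x^4\rangle\le C_6\varepsilon^2g^2$. Jensen's
inequality then yields
\[
0\le\ln Z+\tfrac12\ln\det(L+\kappa^21_\Omega)\le C_6\,\varepsilon^2\kappa^2g\,|\Lambda| .
\]
(For the use of such inequalities in the bulk, see Ref.~\cite{Ken}.) Take for
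$\Lambda$ a cube whose side is a large multiple of $\ln(1/g)$. By the theorem,
replacing the infinite system by this box changes $W/k_BT$ by $O(g)$. The same is true
of the ratio of determinants, because the bodies are a fixed finite-rank perturbation
of $-\Delta+\kappa^2$, whose Green function decays exponentially. This proves
Eq.~\eqref{DH}.

We can now locate the error of the linear theory. The hydrodynamic model of
Ref.~\cite{MN} describes the ions by a polarization $P$ on the bonds of the liquid,
with charge density $\varrho=-\operatorname{div}P$. At a small imaginary frequency
$\xi$, where retardation is immaterial, its action is proportional to
\[
\alpha\,P\cdot P+\varrho\cdot M\varrho,\qquad
M=\kappa^{-2}+1_\Omega L^{-1}1_\Omega .
\]
Here $\alpha\propto\xi(\xi+\tau^{-1})$, with $\tau$ the collision time, and $M$ acts on
functions on $\Omega$. Let $\Delta_\Omega$ be the Laplacian of the liquid with Neumann
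conditions at the bodies, and assume that the liquid is connected to the grounded
boundary. By Sylvester's identity, the Gaussian integral over $P$ is
$\det(\alpha-M\Delta_\Omega)^{-1/2}$ times a power of $\alpha$. Moreover,
$\det L\,\det M=\kappa^{-2|\Omega|}\det(L+\kappa^21_\Omega)$. The limit $\xi\to0$
therefore gives, for any geometry,
\begin{equation}\label{lin}
Z^{\mathrm{(lin)}}\propto
\det(L+\kappa^21_\Omega)^{-1/2}\,\det(-\Delta_\Omega)^{-1/2},
\end{equation}
up to factors that do not change when separated bodies are moved. For two half-spaces,
the continuum forms of these determinants are the screened and the universal term of
Ref.~\cite{MN}. Equations~\eqref{int} and \eqref{DH} show that the second determinant is
absent from the equilibrium free energy.

The extra factor has a simple interpretation as the Jacobian of the passage from $P$ to
$\varrho$. For bound charges, two polarizations with the same divergence are different
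states. For mobile ions, a divergence-free displacement merely permutes identical
particles. Note also that in our model the transverse polarization of the bulk solvent
carries no charge, and so is unaffected by the salt. Simulations showing this behavior
\cite{Spreng} thus do not imply an unscreened force.

Our result has definite limits. It is proved on a lattice, for classical
charge-symmetric ions in a linear solvent, and the constants are far from optimal. Water
at room temperature, with $a$ equal to the size of an ion, is outside the range
\eqref{hyp}, and we offer no explanation of the measurement \cite{Pires}. The universal
force, however, is predicted for every ionic charge and concentration. Its absence
throughout the range \eqref{hyp} excludes it as a general law of equilibrium electrolytes.

Finally, consider the configuration of Ref.~\cite{WR}, a plate at distances $d_1$ and
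$d_3$ from the walls of a cavity, now filled with an electrolyte. Let the edges of the
plate be at most $b$ long, and let $d$ be its least distance from the cavity. Take for
$\Sigma$ the surface of a box that surrounds the plate at distance about $d/2$. The last
two conditions in Eq.~\eqref{hyp} then hold with $D=d/3$ as soon as $d\ge3\varepsilon$ and
$\kappa d\ge C_7\ln[b/(g\kappa)]$. The plate may thus be exponentially wider than the gaps.
By Eq.~\eqref{int}, the zero-frequency force, defined as the work per lattice step, obeys
\begin{equation}\label{plate}
|F|\le\frac{2k_BT}{a}\,e^{-c\kappa d/3}
\end{equation}
for all permittivities of plate and walls. Minkowski's tensor gives a different answer.
With a conducting medium, $\varepsilon(i\xi)\to\infty$ as $\xi\to0$, so that the TM
reflection coefficients of dielectric surfaces tend to $-1$. For a wide plate of area
$\mathcal A$ the result is \cite{DLP,MN}
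\begin{equation}\label{Mink}
F^{\mathrm{(M)}}=\frac{\zeta(3)\,k_BT\,\mathcal A}{8\pi}
\left(\frac1{d_3^3}-\frac1{d_1^3}\right).
\end{equation}
The Lorentz-force stress of Ref.~\cite{WR} contains no such term, because its electric
part is Minkowski's divided by $\varepsilon(i\xi)$. This says nothing in its favor at
nonzero frequencies, where the objection of Ref.~\cite{Pit} stands. At zero frequency,
which dominates Minkowski's force at large distances, comparison of Eqs.~\eqref{plate} and
\eqref{Mink} shows that the standard formula predicts a long-range force where the true
one is screened.

\begin{thebibliography}{99}
\bibitem{DLP} I.~E. Dzyaloshinskii, E.~M. Lifshitz, and L.~P. Pitaevskii,
Adv. Phys. \textbf{10}, 165 (1961).
\bibitem{WR} D.-G. Welsch and C. Raabe, arXiv:quant-ph/0501170;
C. Raabe and D.-G. Welsch, Phys. Rev. A \textbf{71}, 013814 (2005).
\bibitem{Pit} L.~P. Pitaevskii, Phys. Rev. A \textbf{73}, 047801 (2006);
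I. Brevik and S.~A. Ellingsen, Phys. Rev. A \textbf{79}, 027801 (2009).
\bibitem{MN} P.~A. Maia Neto \emph{et al.}, Eur. Phys. J. D \textbf{73}, 178 (2019).
\bibitem{Sch} T. Schoger, B. Spreng, G.-L. Ingold, P.~A. Maia Neto, and S. Reynaud,
Phys. Rev. Lett. \textbf{128}, 230602 (2022).
\bibitem{Pires} L.~B. Pires \emph{et al.}, Phys. Rev. Research \textbf{3}, 033037 (2021).
\bibitem{Spreng} B. Spreng \emph{et al.}, \emph{Universal Casimir attraction between
filaments at the cell scale}, arXiv:2306.14059.
\bibitem{Ina} L. In\'acio, F.~S.~S. Rosa, A. Lambrecht, P.~A. Maia Neto, and S. Reynaud,
arXiv:2601.09020.
\bibitem{MR} D.~J. Mitchell and P. Richmond, J. Colloid Interface Sci. \textbf{46}, 118 (1974);
J. Mahanty and B.~W. Ninham, \emph{Dispersion Forces} (Academic Press, London, 1976);
B. Jancovici and L. \v{S}amaj, J. Stat. Mech. P08006 (2004).
\bibitem{BB} Y. Budkov and P. Brandyshev, Phys. Rev. E \textbf{111}, 044130 (2025);
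P. Brandyshev, M. Koniushenko, and Y. Budkov, arXiv:2610.06202.
\bibitem{Bry} D.~C. Brydges, Commun. Math. Phys. \textbf{58}, 313 (1978);
D.~C. Brydges and P. Federbush, Commun. Math. Phys. \textbf{73}, 197 (1980).
\bibitem{FK} P. Federbush and T. Kennedy, Commun. Math. Phys. \textbf{102}, 361 (1985).
\bibitem{swap} J. van den Berg, Commun. Math. Phys. \textbf{152}, 161 (1993);
S. Sheffield, \emph{Random Surfaces}, Ast\'erisque \textbf{304} (2005).
\bibitem{FP} J. Fr\"ohlich and Y.~M. Park, Commun. Math. Phys. \textbf{59}, 235 (1978).
\bibitem{top} J.-D. Deuschel and A. Pisztora, Probab. Theory Relat. Fields \textbf{104},
467 (1996); \'A. Tim\'ar, Proc. Amer. Math. Soc. \textbf{141}, 475 (2013).
\bibitem{Ken} T. Kennedy, Commun. Math. Phys. \textbf{92}, 269 (1983).
\end{thebibliography}
\end{document}
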